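# Odd distances and right-equidistant sequences in the Manhattan metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest subset of $\ell_1^n$ with pairwise odd distances has size $2^{\Theta(n\log n)}$. When $n$ is a power of two we construct $2n^{n/2}$ such points; the previous record was $2^n$. We also prove that the chromatic number of the odd-distance graph of $\ell_1^n$ is $n!\,e^{o(n)}$. Finally, we show that the longest right-equidistant sequence in $\ell_1^n$ has length between $n^{\Omega(\log n)}$ and $n^{O(\sqrt n)}$. The previous bounds were $4n-1$ and $3^n$. This answers a question of Golovanov, Kupavskii and Sagdeev in the negative.

## 1. Introduction

Throughout, $\|\cdot\|$ is the $\ell_1$ norm. A sequence of distinct points is *right-equidistant* if each point is at the same distance from all later points. We study three quantities.

- $\mathrm{odd}(n)$ is the largest size of a subset of $\ell_1^n$ whose pairwise distances are odd integers.
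- $\chi(n)$ is the least number of colours in a colouring of $\ell_1^n$ in which points at odd integer distance get different colours. No measurability is assumed.
- $\mathrm{req}(n)$ is the largest length of a right-equidistant sequence in $\ell_1^n$.

### Previous results

Golovanov, Kupavskii and Sagdeev [GKS] solved the first and third problems exactly for the maximum metric, where the answers are $2^n$ and $2^{n+1}-1$. For the Manhattan metric they proved
$$\mathrm{odd}(n)\le\chi(n)\le(4+o(1))\,n!\,n\ln n,\tag{1}$$
gave a linear lower bound, and asked for the correct growth of $\mathrm{odd}(n)$. Espuny Díaz, Hogan, Illingworth, Michel, Portier and Yan [E+] proved $\mathrm{odd}(n)\ge2^n$ and showed that this is optimal for points with half-integer coordinates. To my knowledge, $2^n$ was the best lower bound for both $\mathrm{odd}(n)$ and $\chi(n)$.

Polyanskii [P] proved that right-equidistant sequences have length $O(3^nn)$ in every $n$-dimensional normed space. The paper [GKS] proves $\mathrm{req}(n)\ge4n-1$ and sketches a proof of $\mathrm{req}(n)\le3^n$. Its Question 1 asks whether every right-equidistant sequence in a finite-dimensional normed space $X$ has length at most $2e(X)-1$, where $e(X)$ is the largest size of an equilateral set.

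### New results

**Theorem 1.** *Define $\beta(1)=0$ and $\beta(n)=\beta(\lceil n/2\rceil)+\beta(\lfloor n/2\rfloor)+\lfloor n/2\rfloor$ for $n\ge2$. For every $n$,*
$$\mathrm{odd}(n)\ge2^{\beta(n)+1}>(n/2)^{n/2}.$$
*The middle term equals $2n^{n/2}$ when $n$ is a power of two, and exceeds $2^n$ for all $n\ge4$. For large $n$ we also have $\mathrm{odd}(n)\le0.87^n\,n!$. In particular, $\log\mathrm{odd}(n)=\Theta(n\log n)$.*

**Theorem 2.** *We have $\chi(n)\ge n!\,e^{-O(n^{0.9})}$. Hence, by (1), $\chi(n)=n!\,e^{o(n)}$.*

Thus the colouring of [GKS] is optimal up to a subexponential factor, and $\mathrm{odd}(n)$ is exponentially smaller than $\chi(n)$.

**Theorem 3.** *We have*
$$2^{(1/4-o(1))(\log_2n)^2}\le\mathrm{req}(n)\le2^{O(\sqrt n\log n)}.$$

Alon and Pudlák [AP] proved $e(\ell_1^n)=O(n\log n)$. So the answer to Question 1 of [GKS] is negative, even if $2e(X)-1$ is replaced by any polynomial in $e(X)$.

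Two gaps remain. The ratio $\ln\mathrm{odd}(n)/(n\ln n)$ is only located asymptotically between $1/2$ and $1$, and the bounds in Theorem 3 do not match.

The sections below are independent. We write $\mathbf 1$ for the all-ones vector and $e_k$ for the standard basis vectors.

## 2. Proof of Theorem 1

A *ladder* of length $L$ in $\mathbb R^n$ is a sequence of pairs $(s_i,v_i)\in\{\pm1\}^n\times\mathbb R^n$, $1\le i\le L$, such that

- $\langle s_i,v_i\rangle$ is an odd integer for every $i$;
- $\langle s_i,v_j\rangle$ is an even integer whenever $i<j$.

The first lemma uses the idea, also used in [E+], of spreading points out by even integers.

**Lemma 4.** *If $\mathbb R^n$ has a ladder of length $L$, then $\mathrm{odd}(n)\ge2^L$.*

*Proof.* Replacing $v_i$ by $v_i+2m_is_i$ with $m_i\in\mathbb Z$ preserves the ladder conditions. Choosing $m_L,m_{L-1},\dots,m_1$ large in turn, we may assume
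$$s_{i,k}v_{i,k}>\sum_{j>i}|v_{j,k}|\qquad\text{for all }i\text{ and all coordinates }k.$$
Consider the $2^L$ subset sums of $v_1,\dots,v_L$. Up to sign, the difference of two of them is $u=v_i+\sum_{j>i}\varepsilon_jv_j$ with $\varepsilon_j\in\{0,\pm1\}$. Its sign pattern is $s_i$, so
$$\|u\|=\langle s_i,v_i\rangle+\sum_{j>i}\varepsilon_j\langle s_i,v_j\rangle,$$
which is odd. ∎

Because the conditions are only imposed modulo 2, a ladder can be much longer than the dimension. The next construction extends Sylvester's doubling of Hadamard matrices.

**Lemma 5.** *Let $a\ge b\ge1$. If $\mathbb R^a$ and $\mathbb R^b$ have ladders of lengths $L_a$ and $L_b$, then $\mathbb R^{a+b}$ has a ladder of length $L_a+L_b+b-1$.*

*Proof.* Write $\mathbb R^a=\mathbb R^b\times\mathbb R^{a-b}$ and $\mathbb R^{a+b}=\mathbb R^b\times\mathbb R^{a-b}\times\mathbb R^b$. List the following three groups of pairs, in this order.

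1. For each pair $((s',s''),(v',v''))$ of the first ladder, take $\big((s',s'',s'),\ (v',v'',0)\big)$.
2. For each pair $(t,w)$ of the second ladder, take $\big((t,\mathbf 1,-t),\ \tfrac12(w,0,-w)\big)$.
3. For $j=2,\dots,b$, take $\big((\mathbf 1,\mathbf 1,\mathbf 1-2e_j),\ \tfrac12(e_j-e_1,0,e_j-e_1)\big)$.

Inside groups 1 and 2, the inner products are those of the given ladders. Inside group 3, the $i$th sign vector and the $j$th real vector have inner product $-1$ if $i=j$ and $0$ otherwise.

A sign vector of group 1 has inner product $0$ with each real vector of group 2, and $s'_j-s'_1\in\{0,\pm2\}$ with the $j$th real vector of group 3. A sign vector of group 2 has inner product $0$ with each real vector of group 3. ∎

The pair $(1,1)$ is a ladder in $\mathbb R$. By Lemma 5 and induction, $\mathbb R^n$ has a ladder of length $\beta(n)+1$, so $\mathrm{odd}(n)\ge2^{\beta(n)+1}$. For example, $\mathrm{odd}(4)\ge32$ and $\mathrm{odd}(8)\ge8192$.

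The recursion gives $\beta(2^k)=k2^{k-1}$. It also gives $\beta(n)\ge n-1$ for all $n$, and then $\beta(n)\ge n-2+\lfloor n/2\rfloor\ge n$ for $n\ge4$. Finally,
$$\beta(n)\ge\frac n2\log_2n-\frac{n-1}2.$$
This holds for $n=1$, and for $n\ge2$ induction and the convexity of $x\log x$ give
$$\beta(n)\ge\frac n2\log_2\frac n2-\frac{n-2}2+\frac{n-1}2=\frac n2\log_2n-\frac{n-1}2.$$
This proves the lower bounds.

For the upper bound we use the lattice of [GKS] for packing instead of covering. Let $\Lambda$ consist of the integer vectors with even coordinate sum. It has covolume $2$, and all its vectors have even norm. If $P$ is an odd-distance set, $x\ne y\in P$ and $z\in\Lambda$, then
$$\|x-y-z\|\ge\big|\|x-y\|-\|z\|\big|\ge1.$$
So the open $\ell_1$-balls of radius $1/2$ centred at the points $x+z$, for $x\in P$ and $z\in\Lambda$, are disjoint. Each has volume $1/n!$, so they form a packing of density $|P|/(2\,n!)$. Fejes Tóth, Fodor and Vígh [FFV] proved that every packing of congruent regular cross-polytopes in $\mathbb R^n$ has density at most $(0.8685+o(1))^n$. Hence $|P|\le0.87^n\,n!$ for large $n$. ∎

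## 3. Proof of Theorem 2

We use two classical theorems.

- **Gallai's theorem** (see [GRS]). Every finite colouring of $\mathbb Z^n$ has a monochromatic set $z_0+t\{0,1\}^n$ with $t$ a positive integer.
- **Kneser's theorem** (see [DGMS]). Let $A_1,\dots,A_t$ be finite nonempty subsets of an abelian group, and let $H$ be the stabiliser of their sum. Then $|A_1+\dots+A_t|\ge\sum_i|A_i+H|-(t-1)|H|$.

Let $r=n-1$, let $M\ge2$ be a power of two, and put $G=\mathbb Z/M\mathbb Z$. The subgroups of $G$ form a chain, and every nonzero subgroup contains $M/2$.

For a sequence $d$ of elements of $G$, let $\Sigma(d)$ be the set of its subsequence sums, including the empty sum. Let $\Gamma$ be the graph on $G^r$ in which $x$ and $y$ are adjacent if $M/2\in\Sigma(x-y)$.

### 3.1 Reduction to a finite graph

**Lemma 6.** *The graph $\Gamma$ has a proper colouring with $\chi(n)$ colours.*

*Proof.* Represent the elements of $G$ by $0,\dots,M-1$, and put
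$$p_x=\tfrac1M\big(x_1,\dots,x_r,-(x_1+\dots+x_r)\big)\in\mathbb R^n.$$
Then $\|p_x-p_y\|_\infty<n$ for all $x,y$. Let $\varphi$ be a colouring of $\ell_1^n$ attaining $\chi(n)$. Colour $z\in\mathbb Z^n$ by the tuple $(\varphi(p_x+2nz))_{x\in G^r}$. By Gallai's theorem, this tuple is constant on some cube $z_0+t\{0,1\}^n$. We claim that it is a proper colouring of $\Gamma$.

Suppose $\sum_{k\in I}(x_k-y_k)\equiv M/2\pmod M$ for some $I\subseteq[r]$. Let $s\in\{\pm1\}^n$ equal $+1$ exactly on $I$. The coordinates of $p_x-p_y$ sum to zero, so
$$\langle s,p_x-p_y\rangle=\frac2M\sum_{k\in I}(x_k-y_k)$$
is odd. Choose $z,z'$ in the cube with $z-z'=ts$. The vector $(p_x+2nz)-(p_y+2nz')$ has sign pattern $s$. Its norm is therefore the odd integer $\langle s,p_x-p_y\rangle+2n^2t$. So $x$ and $y$ get different colours. ∎

### 3.2 A growth lemma

Call $U\subseteq G$ *thin* if it is nonempty and no two of its elements differ by $M/2$. For $S\subseteq G$, put $\Delta_S(d)=|(S+d)\setminus S|$. This function, used by Erdős and Heilbronn (see [DGMS]), is half the size of the symmetric difference of $S$ and $S+d$. Hence it is even and subadditive.

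**Lemma 7.** *Let $U,V$ be thin, with $\kappa=|U|+|V|-2\ge1$. Let $K$ be the subgroup generated by $U-V$. Suppose that some coset $C$ of $K$ satisfies $|C\cap S|\ge\kappa^3$ and $|C\setminus S|\ge\kappa^3$. Then $\Delta_S(d)\ge\kappa/2$ for some $d\in U-V$.*

*Proof.* Put $D=(U-V)\cup(V-U)\cup\{0\}$. We first show that the $t$-fold sumset $tD$ satisfies
$$|tD|\ge\min(|K|,t\kappa)\qquad(t\ge1).\tag{2}$$
Let $H\le K$ be the stabiliser of $tD$. We may assume $H\ne K$. Denote images in $G/H$ by bars, and put $a=|\bar U|$, $b=|\bar V|$, $c=|\bar D|$. By symmetry assume $a\ge b$. By Kneser's theorem, it suffices to prove $(c-1)|H|\ge\kappa$.

Suppose first that $H=\{0\}$. It is enough to show $|U-V|\ge\kappa+1$. If $U-V$ has trivial stabiliser, this is Kneser's theorem. Otherwise $U-V$ is invariant under adding $M/2$, and thinness gives $|U-V|\ge2\max(|U|,|V|)$.

Suppose now that $H\ne\{0\}$. Thinness gives $\kappa\le(a+b)|H|/2$, so it suffices to show $c-1\ge(a+b)/2$. This is clear if $c>a$. Otherwise $c=a$, and $\bar D=\bar U-v$ for every $v\in\bar V$. Since $\bar D$ has trivial stabiliser, $b=1$. Moreover $\bar D\ne\{0\}$, and a symmetric two-element set containing $0$ is a subgroup, so $c\ge3$. Thus $c-1\ge(c+1)/2=(a+b)/2$. This proves (2).

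Replace $S$ by a translate, lying in $K$, of the smaller of $C\cap S$ and $C\setminus S$. This does not increase $\Delta_S$ on $K$. Now $\sigma=|S|$ satisfies $\kappa^3\le\sigma\le|K|/2$. Let
$$j=\max_{d\in D}\Delta_S(d)=\max_{d\in U-V}\Delta_S(d).$$
Since $S$ is not $K$-invariant, $j\ge1$. Suppose for a contradiction that $\kappa\ge2j+1$.

Let $N_i=|\{d\in K:\Delta_S(d)\le i\}|$. We have $\sum_{i=0}^{\sigma-1}N_i=\sum_{d\in K}|S\cap(S+d)|=\sigma^2$, that is,
$$\sum_{i=0}^{\sigma-1}(N_i-2i-1)=0.\tag{3}$$
Subadditivity and (2) give $N_i\ge\min(2\sigma,\kappa\lfloor i/j\rfloor)$. Here $2\sigma>2i+1$, and
$$\kappa\lfloor i/j\rfloor\ge\frac{(2j+1)(i-j+1)}j>2i+1+\frac ij-2j.$$
So every term of (3) is at least $-2j$, and the terms with $i\ge2j^2$ are positive integers. The sum is therefore at least $\sigma-2j^2-4j^3$. This is positive because $\sigma\ge\kappa^3>8j^3$, contradicting (3). ∎

### 3.3 Independent sets

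Let $r$ be large. Choose powers of two $M\in[r^{1.1},2r^{1.1})$ and $Q\in[r^{0.25},2r^{0.25})$, and put
$$\lambda=r/M,\qquad R=\lceil2\lambda^{-1}\ln M\rceil=O(r^{0.1}\log r).$$
Let $H_0$ be the subgroup of $G$ of index $Q$. For $S\subseteq G$ and $d\in G$, call $(S,d)$ *exceptional* if $d\ne0$ and at least one of the following holds:

- $d\in H_0$;
- $|S|$ is within $QR^3$ of a multiple of $|H_0|$.

Put $\rho(S,d)=\Delta_S(d)+R$ for exceptional pairs, and $\rho(S,d)=\Delta_S(d)$ for all others.

**A lower bound for one step.** For every $S$ and all thin $U,V$,
$$\max_{d\in U-V}\rho(S,d)\ge\tfrac12\min(|U|+|V|-2,\ R).\tag{4}$$
This is trivial if $\kappa=|U|+|V|-2$ is zero. Otherwise we may shrink $U$ and $V$ so that $1\le\kappa\le R$, and we may assume that no pair $(S,d)$ with $d\in U-V$ is exceptional. The set $U-V$ has a nonzero element, which must lie outside $H_0$. So the group $K$ generated by $U-V$ contains $H_0$ and has at most $Q$ cosets. Also, $|S|$ is not within $QR^3$ of a multiple of $|K|$. Hence some coset of $K$ has at least $R^3$ elements in $S$ and at least $R^3$ outside $S$. Lemma 7 gives (4).

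**An upper bound for the total.** Let $d\in G^r$ satisfy $M/2\notin\Sigma(d)$, and put $S_k=\Sigma(d_1,\dots,d_k)$. Then
$$\sum_{k=1}^r\rho(S_{k-1},d_k)\le W:=M+R\,(M/Q+6Q^2R^3)=M\big(1+O(r^{-0.1})\big).\tag{5}$$
Indeed, the terms $\Delta_{S_{k-1}}(d_k)=|S_k|-|S_{k-1}|$ sum to less than $M$. Each $S_{k-1}$ contains $0$ but not $M/2$, so it has trivial stabiliser. Hence each nonzero $d_k$ strictly increases the size. The second exceptional condition therefore accounts for at most $(Q+1)(2QR^3+1)\le6Q^2R^3$ steps. The same strict growth, applied to the subsequence of entries lying in $H_0$, shows that the first condition accounts for at most $|H_0|=M/Q$ steps.

**Combining the bounds.** Let $A\subseteq G^r$ be a nonempty independent set of $\Gamma$. We build two elements of $A$ one coordinate at a time, as in the inductive proof of the Prékopa–Leindler inequality. For a word $x$, let $\nu(x)$ be the number of elements of $A$ with prefix $x$.

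Let $x,y$ be prefixes of elements of $A$, of the same length less than $r$. Put $S=\Sigma(x-y)$ and
$$\mu=\max_{u,v\in G}\ \nu(xu)\,\nu(yv)\,e^{2\lambda\rho(S,u-v)}.$$
List the positive values $\nu(xu)$ as $f_0\ge f_1\ge\cdots$, and the positive values $\nu(yv)$ as $g_0\ge g_1\ge\cdots$. The letters corresponding to $f_0,\dots,f_a$ form a thin set, because $A$ is independent. So do the letters corresponding to $g_0,\dots,g_b$. By (4),
$$f_ag_b\le\mu\,e^{-\lambda\min(a+b,R)}.$$
Sum over $a$ and $b$. Since $1-e^{-\lambda}\ge\lambda/(1+\lambda)$ and $M^2e^{-\lambda R}\le1$, we get
$$\nu(x)\nu(y)\le\mu\big((1-e^{-\lambda})^{-2}+M^2e^{-\lambda R}\big)\le\mu\,(2+1/\lambda)^2.$$

Start from two empty words and repeatedly append a pair $u,v$ attaining $\mu$. After $r$ steps we reach two elements of $A$, and their difference satisfies (5). Multiplying the $r$ inequalities gives $|A|^2\le(2+1/\lambda)^{2r}e^{2\lambda W}$. Hence
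$$|A|\le(M/r)^r(1+2\lambda)^re^{\lambda W}\le(eM/r)^r\,e^{O(r^{0.9})}.$$
The graph $\Gamma$ has $M^r$ vertices, so Lemma 6 gives $\chi(n)\ge(r/e)^re^{-O(r^{0.9})}$. Stirling's formula completes the proof. ∎

## 4. The lower bound in Theorem 3

**Proposition 8.** *Let $d,h\ge1$ and $q=2^d$. There is a right-equidistant sequence of $q^h+1$ points in $\ell_1^N$, where $N=(q-1)2^h+hq+1$.*

For example, $d=h=3$ gives $\mathrm{req}(81)\ge513$, whereas $4\cdot81-1=323$. In general $N\le2^{d+h+1}$, so taking $d=h=\lfloor(\log_2n-1)/2\rfloor$ proves the lower bound in Theorem 3.

*Proof.* Let $F=\mathbb F_2^d$, with an arbitrary linear order. A *word* is a sequence of between $1$ and $h$ elements of $F$. We write $B|k$ for the prefix of $B$ of length $k$. The first $N-1$ coordinates are indexed by the disjoint union of
$$\Omega_0=(F\setminus\{0\})\times\mathbb F_2^h\qquad\text{and}\qquad\Omega_1=[h]\times F.$$
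For a word $v$ of length $k$, put
$$S(v)=\{(u,y)\in\Omega_0:y_i=v_i\cdot u\text{ for all }i\le k\}\ \cup\ \{(i,\alpha)\in\Omega_1:i>k\text{ or }\alpha=v_i\}.$$
Extending $v$ shrinks $S(v)$. Let $g_v$ be the vector equal to $h$ on $S(v)\cap\Omega_0$, to $1$ on $S(v)\cap\Omega_1$, and to $0$ elsewhere.

Suppose that $w$ has length $l$, that $v$ has length $k\ge l$, and that they first differ in position $l$. Then
$$\sum_{\omega\notin S(w)}g_v(\omega)=c_k:=h\cdot\frac q2\cdot2^{h-k}+1.\tag{6}$$
Indeed, exactly $q/2$ vectors $u$ satisfy $v_l\cdot u\ne w_l\cdot u$, and each contributes $2^{h-k}$ elements of $\Omega_0$. The only contributing element of $\Omega_1$ is $(l,v_l)$. Note also that a word $B$ of length $h$ has $\|g_B\|=hq=2c_h-2$.

Order all words as follows: $v$ precedes $w$ if $v$ properly extends $w$, or if $v$ has the smaller letter at the first position where they differ. This is the post-order of the tree of words. Give the $p$th word $v$ the weight $\gamma(v)=\varepsilon^p$, where $\varepsilon>0$ is sufficiently small in terms of $d$ and $h$.

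For each word $B$ of length $h$, define
$$b_B=\sum_{k=1}^h\gamma(B|k)\,g_{B|k}+\sum_{l=1}^h\Big(\sum_{k<l}\gamma(B|k)\,c_k\Big)e_{(l,B_l)},$$
$$T_B=\sum_{k=1}^h\gamma(B|k)\,c_k,\qquad z_B=2T_B-\|b_B\|,\qquad x_B=(b_B,z_B)\in\mathbb R^N.$$
The vector $b_B$ is nonnegative. Since $B$ precedes its proper prefixes,
$$b_B=\gamma(B)\big(g_B+O(\varepsilon)\big),\qquad z_B=\gamma(B)\big(2+O(\varepsilon)\big).\tag{7}$$

Let $A$ precede $B$, both of length $h$. Let $l$ be the first position where they differ, and put $w=A|l$. Then $\gamma(B)\le\varepsilon\gamma(w)\le\varepsilon\gamma(A)$. By (7), $z_A>z_B>0$. Also, on $S(w)$ we have $b_A\ge\gamma(w)\ge b_B$ in every coordinate.

Outside $S(w)$, only the terms $\gamma(A|k)g_{A|k}$ with $k<l$ contribute to $b_A$, and these terms also occur in $b_B$. So $b_B\ge b_A$ there. Among the coordinates $(i,B_i)$, only $(l,B_l)$ lies outside $S(w)$. By (6),
$$\sum_{\omega\notin S(w)}(b_B-b_A)(\omega)=\sum_{k\ge l}\gamma(B|k)c_k+\sum_{k<l}\gamma(B|k)c_k=T_B.$$
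It follows that $\|b_A-b_B\|=\|b_A\|-\|b_B\|+2T_B=\|b_A\|+z_B$. Therefore
$$\|x_A-x_B\|=\|b_A\|+z_B+(z_A-z_B)=\|x_A\|>0.$$
The $q^h$ points $x_B$ in order, followed by the origin, form a right-equidistant sequence. ∎

## 5. The upper bound in Theorem 3

Take a right-equidistant sequence of $m+1$ points in $\ell_1^n$ and translate its last point to the origin. Put $N=2n$. Splitting every coordinate into its positive and negative parts maps $\ell_1^n$ isometrically into the nonnegative orthant of $\ell_1^N$.

Let $a_1,\dots,a_m$ be the images of the first $m$ points, and put $r_i=\|a_i\|>0$. For $i<j$ we have $\|a_i-a_j\|=r_i$, so
$$\sum_{k=1}^N\min(a_{ik},a_{jk})=\frac{r_j}2,\qquad\text{and in particular }r_j\le2r_i.\tag{8}$$

### 5.1 Separating the scales

This step uses the rounding and rank method familiar from equilateral sets (see [AP]). Put $\tau=40N^2$ and $t=200N^4$. We claim that every interval $[\theta,(1+1/\tau)\theta]$ contains $r_i$ for fewer than $t$ indices $i$.

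Otherwise, take $t$ such indices and scale so that $\theta=1$. Round all coordinates down to multiples of $1/(N\tau)$, obtaining vectors $a'_i$. Consider the $t\times t$ matrix
$$P_{ij}=\sum_k\min(a'_{ik},a'_{jk})=\frac1{N\tau}\sum_{k=1}^N\sum_{p=1}^{2N\tau}\mathbb 1[N\tau a_{ik}\ge p]\,\mathbb 1[N\tau a_{jk}\ge p].$$
It has rank at most $2N^2\tau=80N^4$. Let $J$ be the all-ones matrix. By (8), every entry of the symmetric matrix $E=2P-J-\mathrm{Id}$ has absolute value at most $2/\tau$. So $\operatorname{tr}E^2\le4t^2/\tau^2=100N^4$. But $-1$ is an eigenvalue of $E$ with multiplicity at least $t-80N^4-1>100N^4$. This contradiction proves the claim.

Put $\eta=1/(28N^2N!)$. If $i<j$ and $r_j>\eta r_i$, then (8) places all of $r_i,\dots,r_j$ in $[\eta r_i/2,2r_i]$. The claim then gives $j-i=O(t\tau\log(1/\eta))=O(N^8)$. Passing to an evenly spaced subsequence, at the cost of a factor $O(N^8)$ in length, we may assume
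$$r_j\le\eta r_i\qquad\text{for all }i<j.\tag{9}$$

### 5.2 Two potentials

Let $w_j=a_j/r_j$, which is a probability vector. For a nonempty set $X$ of indices, define the following.

- $Z(X)$ is the linear span of all $f\in\{\pm1\}^N$ with $|\langle f,w_j\rangle|\le2N\eta$ for every $j\in X$.
- $\Phi(X)\in[0,\ln N]$ is the maximum of the entropy $H(w)=-\sum_kw_k\ln w_k$ on the convex hull of $\{w_j:j\in X\}$.

Shrinking $X$ can only enlarge $Z(X)$ and decrease $\Phi(X)$.

Choose a basis of $Z(X)$ from its defining sign vectors. By Cramer's rule applied to a nonsingular maximal minor, the coefficients of any $g\in Z(X)$ in this basis have absolute value at most $N!\,\|g\|_\infty$. Hence
$$|\langle g,w_j\rangle|\le2N^2N!\,\eta\,\|g\|_\infty\qquad(g\in Z(X),\ j\in X).\tag{10}$$

**Lemma 9.** *If $|X|\ge N+2$, then some $Y\subseteq X$ satisfies one of the following:*

*(a) $|Y|\ge|X|/(4N)$ and $\dim Z(Y)>\dim Z(X)+\sqrt N$;*

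*(b) $|Y|\ge|X|/(8N^25^{\sqrt N})$ and $\Phi(Y)\le\Phi(X)-1/128$.*

*Proof.* Split $X$ into consecutive blocks $I_0,I_1,\dots,I_{N+1}$, each of size at least $\lfloor|X|/(N+2)\rfloor\ge|X|/(4N)$. Assume that no block satisfies (a).

Associate with each block $I$ the interval $(\eta\min_{j\in I}r_j,\ \max_{j\in I}r_j]$. By (9), these intervals are disjoint. So for each $i\in I_0$ there is a later block $I$ whose interval contains none of the $N$ coordinates of $a_i$.

Let $S=\{k:a_{ik}>\max_{j\in I}r_j\}$. For $j\in I$, we have $a_{ik}>a_{jk}$ when $k\in S$, and $a_{ik}\le\eta r_j\le\eta r_i$ when $k\notin S$. Let $f_i$ be the sign vector equal to $+1$ exactly on $S$. Using (8), we obtain
$$\langle f_i,w_i\rangle\ge1-2N\eta,\qquad-2N\eta\le\langle f_i,w_j\rangle\le0\quad(j\in I).\tag{11}$$
In particular, $f_i\in Z(I)$.

Fix a block $I$ that is chosen by at least $|I_0|/(N+1)$ indices $i$, and consider only these indices. The space $Z(I)/Z(X)$ has dimension at most $\sqrt N$. Give it the quotient norm of $\|\cdot\|_\infty$. The images of the $f_i$ lie in its unit ball. By comparing volumes, a maximal family of these images with pairwise distances greater than $1/2$ has at most $5^{\sqrt N}$ members.

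Hence there are a vector $f$ among the $f_i$ and a set $I'\subseteq I_0$ with $|I'|\ge|X|/(8N^25^{\sqrt N})$ such that, for each $i\in I'$,
$$\|f_i-f-g_i\|_\infty\le\tfrac12\qquad\text{for some }g_i\in Z(X).$$
Here $\|g_i\|_\infty\le5/2$. By (10) and (11),
$$\langle f,w_i\rangle\ge\tfrac12-2N\eta-5N^2N!\,\eta\ge\tfrac14\quad(i\in I'),\qquad\langle f,w_j\rangle\le0\quad(j\in I).$$

Let $u$ and $v$ attain $\Phi(I')$ and $\Phi(I)$. Then $\|u-v\|\ge\langle f,u-v\rangle\ge1/4$. Put $z=(u+v)/2$. Pinsker's inequality $D_{\mathrm{KL}}(u,z)\ge\frac12\|u-z\|^2$ gives
$$H(z)-\frac{H(u)+H(v)}2=\frac{D_{\mathrm{KL}}(u,z)+D_{\mathrm{KL}}(v,z)}2\ge\frac1{128}.$$
Since $H(z)\le\Phi(X)$, one of $I'$ and $I$ satisfies (b). ∎

Start with all the indices of the subsequence, and apply Lemma 9 until fewer than $N+2$ remain. Both potentials are monotone, so case (a) occurs at most $\sqrt N$ times and case (b) at most $128\ln N$ times. The original length is therefore at most
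$$O(N^8)\,(N+2)\,(4N)^{\sqrt N}\big(8N^25^{\sqrt N}\big)^{128\ln N}=2^{O(\sqrt n\log n)}.$$
This completes the proof of Theorem 3. ∎
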